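\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\I{\mathbf{I}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\ep{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{A short proof of the least singular value bound\\
for shifted sparse random combinatorial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the rows of an $n\times n$ matrix $M_n$ be independent uniformly distributed $0/1$ vectors with exactly $d$ ones, where $C\log n\le d\le n/2$. We give a short elementary proof that, for each $|z|\le d/2$, the least singular value of $M_n-z\I_n$ exceeds $cn^{-4}$ with probability at least $1-C/\sqrt d$. This contains the main theorem of Li, Litvak and Yu, and replaces their exponent, which can be of order $\log\log n$, by a constant. The proof takes a union bound over the vertices of a hyperplane arrangement. It needs neither nets nor an estimate of $\|M_n-\E M_n\|$.
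\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Write $\cM_{n,d}$ for the set of $n\times n$ zero-one matrices with exactly $d$ ones in every row. A uniformly distributed element $M_n$ of this set is called a \emph{random combinatorial matrix}. Its rows are independent, but its columns are not. We are interested in the least singular value $s_n$ of the shifts of $M_n$, and we prove the following bound.

\begin{thm}\label{thm:main}
For some absolute constants $c,C_0,C_1>0$ and all sufficiently large $n$, the following is true. If $C_0\log n\le d\le n/2$ and $z\in\C$ satisfies $|z|\le d/2$, then
\[
\P\big(s_n(M_n-z\I_n)\le c\,n^{-4}\big)\le C_1/\sqrt d .
\]
\end{thm}

\begin{remark}
Li, Litvak and Yu \cite[Theorem~1.1]{LLY} proved, in the same range of $d$ and for $|z|\le\sqrt d\log\log d$, that
\begin{equation}\label{eq:LLY}
\P\big(s_n(M_n-z\I_n)\le n^{-\beta}\big)\le C_1/\sqrt d
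\end{equation}
for some $\beta\in(2,C_2\log\log n]$, with $\beta<9$ if $d\ge(\log n)^2$ and $\beta<5$ if $d\ge C_3(\log n)^{21}$. Since $\sqrt d\log\log d\le d/2$, Theorem~\ref{thm:main} gives \eqref{eq:LLY} with $\beta=9/2$ for all these $d$ at once. It therefore implies every assertion of their theorem.
\end{remark}

\begin{remark}
A small addition to the argument gives \eqref{eq:LLY} for any fixed $\beta>2$ when $d\ge C_\beta\log n$. It also recovers the finer estimates of \cite[Remark~1.3]{LLY}. This is done in Section~\ref{sec:sharp}, which the proof of Theorem~\ref{thm:main} does not use.
\end{remark}

The singularity of $M_n$ was first studied by Nguyen \cite{Ng} for $d=n/2$. In that case Tran \cite{Tran} bounded the least singular value, and Jain, Sah and Sawhney \cite{JSS} found the exponential rate of the singularity probability. For sparse matrices, after work of Aigner-Horev and Person \cite{AP}, Ferber, Kwan and Sauermann \cite{FKS} showed that $M_n$ is invertible with high probability once $(1+\ep)\log n\le d\le n/2$. Their short proof works modulo integers and does not estimate $s_n$. Quantitative bounds for shifted sparse matrices were obtained in \cite{BR} for i.i.d.\ entries and in \cite{LLTTY19} for regular digraphs. For the present model, the only earlier proof of \eqref{eq:LLY} that we know is the one in \cite{LLY}, where the bound is applied to the circular law. That proof combines a Kahn--Szemer\'edi estimate of $\|M_n-\E M_n\|$, negative association, vertex expansion, three classes of steep vectors, nets in an auxiliary norm, and a switching argument. None of these is used here.

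We now describe the argument. Like \cite{LLY}, we follow the distance method of Rudelson and Vershynin \cite{RV}, with the almost constant vectors of \cite{Cook,LLTTY17} as the exceptional class. The real task is to show that approximate null vectors, on the left and on the right, are spread over a constant proportion of the coordinates. We do this in two steps.

The first step concerns exactly sparse vectors. Let $B$ be $M_n$ or $M_n^T$, and let $x$ have $m$ nonzero coordinates, $k$ of which are large. We show that $Bx$ has at least of order $kd$ large coordinates, simultaneously for all such $x$, provided that $m\log(en/m)\le ckd$ and $kd\le n$. The point is that a counterexample is described by linear inequalities, so it can be pushed to a vertex of a hyperplane arrangement. A vertex is determined by at most $m+1$ rows, and for independent rows the remaining ones are independent of it. Since nothing is approximated, no norm estimate is needed. To treat $M_n^T$ we look at only half of its rows, where its law is dominated by that of a Bernoulli matrix.

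The second step is deterministic. Split an approximate null vector $y$ into its $m$ largest coordinates and a tail. The image of the tail has to cancel the large coordinates found in the first step. Comparing $\ell_1$-norms gives, up to an error term, $k\,y_k^*\le C\sum_{j>m}y_j^*$. One summation of these inequalities bounds the whole vector.

Several ingredients have earlier sources. Counting large coordinates of $Bx$ uniformly over sparse $x$ is the small-ball method; see Lecu\'e and Mendelson \cite[Section~2]{LM}, who use VC dimension. Describing a counterexample by a few rows and testing it on the others is the idea of sample compression, due to Littlestone and Warmuth (see \cite{FW}). For exact null vectors it appears in Koml\'os's argument (see \cite{KKS}). The $\ell_1$-norm is known to be well suited to sparse matrices \cite{BGIKS,GMM}. The pairing in Lemma~\ref{lem:LO} comes from \cite{LLTTY17,FKS}. Lemma~\ref{lem:half} modifies a comparison in \cite{FKS} so that it costs a constant per row instead of $\sqrt d$.

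Section~\ref{sec:prelim} contains notation and two lemmas about a single row. The two steps above are carried out in Sections~\ref{sec:sparse} and~\ref{sec:cons}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:sharp} improves the exponent.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

From now on $M=M_n$, the integer $n$ is large, and $10^7\log n\le d\le n/2$. We have not optimized any numerical constant. Put
\[
p=d/n,\qquad h=\lfloor n/2\rfloor,\qquad \ell=\lfloor n/d\rfloor,\qquad
\delta=10^{-5},\qquad m_0=\lfloor\delta n\rfloor .
\]
Let $[n]=\{1,\dots,n\}$ and $\1=(1,\dots,1)^T$. For $x\in\C^n$, the numbers $x_1^*\ge\dots\ge x_n^*$ are the moduli of its coordinates in non-increasing order. We call $x$ \emph{$m$-sparse} if it has at most $m$ nonzero coordinates. A \emph{combinatorial row} is a random vector distributed as a row of $M$. A \emph{Bernoulli row} has $n$ independent Bernoulli$(p)$ coordinates.

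\subsection{Concentration and anti-concentration}

Apart from Stirling's formula, the proof of Theorem~\ref{thm:main} quotes two classical results. The first is Chernoff's inequality: a sum $X$ of independent $0/1$ random variables satisfies
\[
\P(X\le \E X/2)\le e^{-\E X/8}\qquad\text{and}\qquad \P(X\ge2\E X)\le e^{-\E X/3}.
\]
The second is the Littlewood--Offord inequality of Katona and Kleitman \cite{Ka,Kl}. If $u_1,\dots,u_N\in\C$ have modulus greater than $r\ge0$, then the sum $\sum_i\pm u_i$ with independent uniform signs lies in a given closed disc of radius $r$ with probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$.

\begin{lemma}\label{lem:LO}
Let $\xi$ be a combinatorial or a Bernoulli row, $x\in\C^n$ and $r\ge0$. Suppose that there are $k\ge1$ disjoint pairs $\{a,b\}\subset[n]$ with $|x_a-x_b|>2r$. Then for every $\mu\in\C$,
\[
\P\Big(\Big|\sum_j\xi_jx_j-\mu\Big|\le r\Big)\le(1+kp/2)^{-1/2}.
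\]
\end{lemma}

\begin{proof}
Let $N$ be the number of these pairs with $\xi_a+\xi_b=1$, and let $\nu=\E N$. Condition on the $k$ sums $\xi_a+\xi_b$ and on the unpaired coordinates of $\xi$. Then $\sum_j\xi_jx_j$ is a constant plus a sum of $N$ terms $\pm(x_a-x_b)/2$ with independent uniform signs. Hence the probability in question is at most $\E(N+1)^{-1/2}\le(\E\frac1{N+1})^{1/2}$.

For both kinds of rows, $\nu\ge kp$ and $\E N(N-1)\le\nu^2$. For a Bernoulli row this holds because $N$ is binomial with parameters $k$ and $2p(1-p)$. For a combinatorial row, $\nu=2k\frac{d(n-d)}{n(n-1)}\ge kp$, and $1\le k,d\le n/2$ gives
\[
\frac{\E N(N-1)}{\nu^2}
=\frac{k-1}{k}\cdot\frac{d-1}{d}\cdot\frac{n-d-1}{n-d}\cdot\frac{n(n-1)}{(n-2)(n-3)}
\le\frac{(n-2)^2}{n(n-3)}\le1 .
\]
By the Cauchy--Schwarz inequality,
\[
\nu^2\le\E\frac N{N+1}\cdot\E N(N+1)\le\Big(1-\E\frac1{N+1}\Big)(\nu^2+2\nu).
\]
Thus $\E\frac1{N+1}\le(1+\nu/2)^{-1}$, and the lemma follows.
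\end{proof}

\begin{lemma}\label{lem:half}
Let $\xi$ be a combinatorial row and $\zeta$ a Bernoulli row. For every $w\in\{0,1\}^h$,
\[
\P\big((\xi_1,\dots,\xi_h)=w\big)\le6\,\P\big((\zeta_1,\dots,\zeta_h)=w\big).
\]
\end{lemma}

\begin{proof}
The law of $\xi$ is that of $\zeta$ conditioned on $\sum_j\zeta_j=d$. So the ratio of the two probabilities is
\[
\P\Big(\sum_{j>h}\zeta_j=d-\sum_{j\le h}w_j\Big)\Big/\,\P\Big(\sum_{j\le n}\zeta_j=d\Big).
\]
By Lemma~\ref{lem:LO} with $r=0$ and the pairs $\{j,j+h\}$, the numerator is at most $(1+hp/2)^{-1/2}\le2/\sqrt d$. By Stirling's formula, the denominator is at least $1/(3\sqrt d)$.
\end{proof}

\section{Images of sparse vectors}\label{sec:sparse}

The next proposition is the heart of the proof. For Theorem~\ref{thm:main} we need only the case $t=1$.

\begin{prop}\label{prop:vertex}
Let $k,m,t$ be positive integers with $k\le m\le n/20$, and let
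\[
0<q\le1-t(1+kp/4)^{-1/2}.
\]
Let $B$ be $M$ or $M^T$. With probability at least $1-(en/m)^{4m}e^{-qn/20}$, every $m$-sparse $x\in\C^n$ and every $\mu\in\C$ satisfy
\[
\big|\{i\le n:\ |(Bx)_i-\mu|\ge t\,x_k^*/5\}\big|\ge qn/5 .
\]
\end{prop}

\begin{proof}
Given $S\subset[n]$ with $|S|=m$, call $(x,\mu)\in\R^S\times\R$ a \emph{witness} on $S$ if
\begin{itemize}
\item[(i)] $|x_j|\ge3$ for at least $k/2$ indices $j\in S$, and
\item[(ii)] $|(Bx)_i-\mu|>t$ for fewer than $qn/5$ indices $i\le h$.
\end{itemize}
Here $x$ is extended by zero outside $S$. A counterexample to the proposition has $x_k^*>0$, and we may scale it so that $x_k^*=5$. Since $B$ is real and $5/\sqrt2>3$, its real part or its imaginary part is then a witness on some $S$. So we fix $S$ and bound the probability that it has a witness.

\smallskip
\emph{Reduction to independent rows.} The event depends only on the entries $B_{ij}$ with $i\le h$ and $j\in S$. If $B=M^T$, these are the first $h$ entries of $m$ independent combinatorial rows. By Lemma~\ref{lem:half}, the probability is then at most $6^m$ times the corresponding probability for a matrix with i.i.d.\ Bernoulli$(p)$ entries. At the cost of this factor, we may therefore assume that $B$ has independent combinatorial rows or independent Bernoulli rows.

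\smallskip
\emph{Moving to a vertex.} Consider the following list of $2m+2h\le2n$ equations in $m+1$ unknowns:
\begin{equation}\label{eq:list}
x_j=\pm3\quad(j\in S),\qquad\qquad (Bx)_i-\mu=\pm t\quad(i\le h).
\end{equation}
We claim that if there is a witness, then some witness is the unique solution of $m+1$ of these equations.

Take a witness that satisfies as many of them as possible, and suppose that the equations it satisfies do not determine it. Then they hold on a whole line through the witness. The left-hand sides in \eqref{eq:list} together determine $(x,\mu)$, so one of them is non-constant on this line. Hence some new equation holds at a point of the line. Move to the nearest such point. On the way no left-hand side crosses either of its two thresholds, so each inequality $|x_j|\ge3$ or $|(Bx)_i-\mu|\le t$ that was true at the start remains true. We have reached a witness satisfying more equations, a contradiction. Thus the satisfied equations have rank $m+1$, which proves the claim.

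\smallskip
\emph{The union bound.} Fix $m+1$ positions in the list \eqref{eq:list}, and condition on the at most $m+1$ rows of $B$ that occur in these equations. Suppose that the equations have a unique solution $(x,\mu)$ and that it satisfies (i). This solution is now fixed, and at least $h-m-1\ge2n/5$ of the first $h$ rows are still unexposed.

Pair the indices in (i) with distinct indices outside $S$, where $x$ vanishes. The interval $[\mu-t,\mu+t]$ is a union of $t$ intervals of length $2$. So, by Lemma~\ref{lem:LO} with $r=1$, the unexposed rows satisfy $|(Bx)_i-\mu|>t$ independently, each with probability at least $q$. By Chernoff's inequality, (ii) has conditional probability at most $e^{-qn/20}$.

Summing over $S$ and over the choices of equations, we bound the probability of failure by
\[
\binom nm\,6^m\binom{2n}{m+1}e^{-qn/20}
\le24^m\Big(\frac{en}m\Big)^{3m}e^{-qn/20}
\le\Big(\frac{en}m\Big)^{4m}e^{-qn/20}.\qedhere
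\]
\end{proof}

Call a pair of integers $(k,m)$ \emph{admissible} if
\[
1\le k\le\ell,\qquad k\le m\le n,\qquad m\log(en/m)\le kd/1600 .
\]
Let $\cE$ be the event that every column of $M$ has at most $2d$ ones and that
\begin{equation}\label{eq:many}
\big|\{i\le n:\ |(Bx)_i-\mu|\ge x_k^*/5\}\big|\ge kd/50
\end{equation}
for both $B=M$ and $B=M^T$, all admissible $(k,m)$, all $m$-sparse $x\in\C^n$ and all $\mu\in\C$.

\begin{corollary}\label{cor:E}
$\P(\cE)\ge1-1/n$.
\end{corollary}

\begin{proof}
For an admissible pair, $kp\le1$ and $m\le n/1600$. By concavity, $1-(1+u/4)^{-1/2}\ge u/10$ on $[0,1]$. So Proposition~\ref{prop:vertex} applies with $t=1$ and $q=kp/10$, and it fails with probability at most $e^{kd/400-kd/200}\le e^{-d/400}$. Each column sum is binomial with mean $d$. Hence $\P(\cE^c)\le2n^2e^{-d/400}+ne^{-d/3}\le1/n$.
\end{proof}

\section{Invertibility on the almost constant vectors}\label{sec:cons}

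This section is deterministic. We assume that $\cE$ occurs and that $|z|\le d/2$. Let $A=B-z\I_n$, where $B$ is $M$ or $M^T$. The absolute row and column sums of $A$ are at most $3d$, so
\begin{equation}\label{eq:norm}
\|Au\|_1\le3d\,\|u\|_1\qquad\text{and}\qquad\|Au\|_2\le3d\,\|u\|_2\qquad\text{for all }u\in\C^n.
\end{equation}
Set $K=1500$ and $\Lambda=9K^2n^2$.

\begin{lemma}\label{lem:spread}
Let $y\in\C^n$, $\mu\in\C$ and $\eta>0$. Suppose that at most $\delta n$ coordinates of $y$, and at most one coordinate of $Ay-\mu\1$, exceed $\eta$ in modulus. Then $\|y\|_2\le\Lambda\eta$.
\end{lemma}

\begin{proof}
Let $(k,m)$ be admissible. Write $y=x+u$, where $x$ is the restriction of $y$ to a set $S$ of $m$ coordinates of largest modulus. For $i\notin S$ we have $(Ax)_i=(Bx)_i$, and therefore
\begin{equation}\label{eq:split}
(Bx)_i-\mu=\big((Ay)_i-\mu\big)-(Au)_i .
\end{equation}
From the indices counted in \eqref{eq:many}, discard those in $S$ and the possible one with $|(Ay)_i-\mu|>\eta$. Since $m+1\le kd/800$, at least $kd/100$ indices remain. Sum the moduli in \eqref{eq:split} over them. By \eqref{eq:norm} we get $\frac{kd}{100}\cdot\frac{y_k^*}5\le n\eta+3d\|u\|_1$, whence
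\begin{equation}\label{eq:key}
k\,y_k^*\le K\Big(\sum_{j>m}y_j^*+n\eta\Big).
\end{equation}
We use \eqref{eq:key} twice. Put
\[
T=\sum_{j>\ell}y_j^*+n\eta\qquad\text{and}\qquad\Sigma=\sum_{k\le\ell}k\,y_k^* .
\]

First, the pair $(\ell,m_0)$ is admissible, because $\delta\log(e/\delta)\le1/3200$ and $\ell d\ge n/2$. By assumption $y_j^*\le\eta$ for $j>m_0$, so \eqref{eq:key} gives $\ell y_\ell^*\le2Kn\eta$. Consequently
\[
\ell\,T\le n\ell y_\ell^*+\ell n\eta\le3Kn^2\eta .
\]

Second, $(k,2Kk)$ is admissible for every $k\le\ell$, because $2K\log(en)\le d/1600$. Thus
\[
k\,y_k^*\le K\sum_{2Kk<j\le\ell}y_j^*+KT .
\]
When we sum over $k\le\ell$, each $j$ occurs at most $j/(2K)$ times. Hence $\Sigma\le\Sigma/2+K\ell T$, and
\[
\|y\|_2\le\|y\|_1\le\Sigma+T\le3K\ell T\le9K^2n^2\eta .\qedhere
\]
\end{proof}

Let $\rho=1/(9\Lambda)$. We call a unit vector $v\in\C^n$ \emph{almost constant} if, for some $\lambda\in\C$, the inequality $|v_i-\lambda|\le\rho$ holds for all but at most $\delta n$ indices $i$.

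\begin{corollary}\label{cor:normal}
If $v$ is a unit vector and $(M-z\I_n)v$ has at most one nonzero coordinate, then $v$ is not almost constant.
\end{corollary}

\begin{proof}
Suppose that it is, and put $y=v-\lambda\1$ and $A=M-z\I_n$. Since $A\1=(d-z)\1$, at least $n-1$ coordinates of $Ay$ equal $\mu=-\lambda(d-z)$. Lemma~\ref{lem:spread} with $\eta=\rho$ gives $\|y\|_2\le1/9$. By \eqref{eq:norm},
\[
\sqrt{n-1}\,|\lambda|\,d/2\le\|Ay\|_2\le d/3 .
\]
Thus $\sqrt n\,|\lambda|<8/9$, and $\|v\|_2\le\|y\|_2+\sqrt n\,|\lambda|<1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $A=M-z\I_n$, and let $e_1,\dots,e_n$ be the standard basis. For each $j$, choose a unit vector $v^{(j)}$ annihilated by all rows of $A$ other than the $j$-th, as a function of those rows. Then $Av^{(j)}=\theta_je_j$, where
\[
\theta_j=\sum_iM_{ji}v^{(j)}_i-zv^{(j)}_j .
\]
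Call $j$ \emph{bad} if $v^{(j)}$ is not almost constant and $|\theta_j|\le\rho/2$.

If a unit vector $v$ is not almost constant, then there are at least $\delta n/2$ disjoint pairs $\{a,b\}$ with $|v_a-v_b|>\rho$. Indeed, the coordinates not covered by a maximal family of such pairs are within $\rho$ of one another. The $j$-th row of $M$ is independent of $v^{(j)}$, so Lemma~\ref{lem:LO} shows that $j$ is bad with probability at most $2/\sqrt{\delta d}$. By Markov's inequality and Corollary~\ref{cor:E}, with probability at least
\[
1-1/n-2\delta^{-3/2}d^{-1/2}\ge1-C_1/\sqrt d
\]
the event $\cE$ occurs and at most $\delta n$ indices are bad. Assume that this is the case. By Corollary~\ref{cor:normal} no $v^{(j)}$ is almost constant, so $|\theta_j|>\rho/2$ whenever $j$ is not bad.

Suppose that $s_n(A)\le\rho^2/2$, and take a unit vector $y$ with $\|A^Ty\|_2\le\rho^2/2$. For every $j$,
\[
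|y_j|\,|\theta_j|=|y^TAv^{(j)}|\le\rho^2/2 .
\]
Hence $|y_j|\le\rho$ for all but at most $\delta n$ indices. All coordinates of $A^Ty$ have modulus at most $\rho$ as well. Lemma~\ref{lem:spread} for $M^T-z\I_n$, with $\mu=0$ and $\eta=\rho$, now gives $1=\|y\|_2\le\Lambda\rho=1/9$, which is absurd. Therefore
\begin{equation}\label{eq:final}
s_n(A)>\frac{\rho^2}2=\frac1{162\,\Lambda^2}=c\,n^{-4}.
\end{equation}
This proves Theorem~\ref{thm:main}. \qed

\section{A sharper exponent}\label{sec:sharp}

We conclude by estimating the two parts of $y$ in Lemma~\ref{lem:spread} less wastefully.

\begin{thm}\label{thm:sharp}
For every $\ep\in(0,1]$ there are $C_\ep,c_\ep>0$ with the following property. Let $n$ be large, $C_\ep\log n\le d\le n/2$, $|z|\le d/2$ and $\kappa=1+|z|/\sqrt d$. Then
\[
\P\Big(s_n(M-z\I_n)\le\frac{c_\ep}{\kappa^2n^2}\Big(1+\frac{n\log n}{d^2}\Big)^{-2\ep}\Big)\le\frac{C}{\sqrt d},
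\]
where $C$ is an absolute constant.
\end{thm}

\begin{remark}
Let $|z|\le\sqrt d\log\log d$. Taking $\ep$ small gives \eqref{eq:LLY} for any fixed $\beta>2$. Taking $\ep=1$ gives a threshold of order at least $\min\{n^{-2},\,d^4n^{-4}(\log n)^{-2}\}/(\log\log d)^2$. For large $n$ this exceeds the thresholds in items (1) and (2) of \cite[Remark~1.3]{LLY}, from which the other items there are derived.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $L=\lfloor d/(1600\log(en))\rfloor$, and choose $C_\ep\ge10^7$ so that $L^\ep\ge2K/\ep$. Corollary~\ref{cor:normal} and the derivation of \eqref{eq:final} work for any $\Lambda\ge1$ for which Lemma~\ref{lem:spread} holds. Since $\ell/L=O(n\log n/d^2)$, it suffices to prove that lemma with
\[
\Lambda=C'_\ep\,\kappa n\,(1+\ell/L)^\ep
\]
on a subevent of $\cE$ of probability at least $1-2/n$. We add two conditions to $\cE$, for both $B=M$ and $B=M^T$.
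\begin{itemize}
\item[(a)] If $\ell<k\le m_0$, $x$ is $m_0$-sparse and $\mu\in\C$, then $|(Bx)_i-\mu|\ge\sqrt{kp}\,x_k^*/40$ for at least $n/50$ indices $i$.
\item[(b)] $\|(B-\E B)u\|_1\le4n\sqrt d\,\|u\|_\infty$ for all $u\in\C^n$.
\end{itemize}

For (a), apply Proposition~\ref{prop:vertex} with $m=m_0$, $q=1/10$ and $t=\lceil\sqrt{kp}/8\rceil$. Its hypothesis holds because $kp>1$, and either $t=1$ or $t\le\sqrt{kp}/4$. So (a) fails with probability at most $2ne^{-n/400}$.

For (b), we use Hoeffding's bound \cite[Theorems~2 and~4]{Ho}: the sum $X$ of $d$ values drawn without replacement from a population in $[-1,1]$ satisfies $\E e^{a(X-\E X)}\le e^{a^2d/2}$ for real $a$. As the rows of $M$ are independent, for fixed $\sigma,\sigma'\in\{\pm1\}^n$ it yields
\[
\P\big(\sigma^T(M-\E M)\sigma'\ge2n\sqrt d\,\big)\le e^{-2n}.
\]
Take the union bound over $\sigma,\sigma'$ and treat the real and imaginary parts of $u$ separately. This shows that (b) fails with probability at most $4^ne^{-2n}$.

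Now let $y,\mu,\eta,T$ be as in Lemma~\ref{lem:spread} and its proof. Split $y=x+u$ with $m=m_0$, so that $\|u\|_\infty\le\eta$. With $\mu'=\mu-p\sum_ju_j$, identity \eqref{eq:split} becomes
\[
(Bx)_i-\mu'=\big((Ay)_i-\mu\big)-\big((B-\E B)u\big)_i+zu_i\qquad(i\notin S).
\]
Let $\ell<k\le m_0$, and apply (a) with $\mu'$. After discarding $S$ and the exceptional index, at least $n/100$ indices remain. Summing over them and using (b), we obtain
\[
\frac n{100}\cdot\frac{\sqrt{kp}}{40}\,y_k^*\le(1+4\sqrt d+|z|)\,n\eta .
\]
So $y_k^*\le20000\,\kappa\eta\sqrt{n/k}$. The same bound is trivial for $k>m_0$, and therefore $T=O(\kappa n\eta)$.

Finally, let $W=\max_{k\le\ell}k^{1+\ep}y_k^*$. The pairs $(k,Lk)$ with $k\le\ell$ are admissible, so \eqref{eq:key} gives
\[
k\,y_k^*\le KW\sum_{j>Lk}j^{-1-\ep}+KT\le\frac{KW}{\ep(Lk)^\ep}+KT\qquad(k\le\ell).
\]
Multiplying by $k^\ep$, we get $W\le W/2+K\ell^\ep T$, that is, $W\le2K\ell^\ep T$. Substituting this back gives $k\,y_k^*\le(2K^2\ep^{-1}(\ell/L)^\ep+K)\,T$ for $k\le\ell$. Since $\sum_kk^{-2}<\infty$ and $\sum_{j>\ell}y_j^*\le T$, we conclude that $\|y\|_2\le C'_\ep\,\kappa n(1+\ell/L)^\ep\eta$, as required.
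\end{proof}

\end{document}
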